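\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\arabic*),font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\pT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
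\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\bF}{\mathtt{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\relind}{rel-ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\im}{Im}

\title{Dirac--Schr\"odinger operators and the Callias Theorem\\ without relative compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The index of a generalised Dirac--Schr\"odinger operator $\D-i\lambda\pS(\cdot)$ is known to be computable on a compact hypersurface $N$, provided that $\D$ has product form near $N$ and that the potential varies by relatively compact perturbations.
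We remove the first hypothesis, and we replace the second by a condition which is necessary and sufficient for the $K$-theory class of the potential to come from $N$.
For potentials acting on a Hilbert space we then prove a Callias Theorem with no such condition at all.
The index equals that of an elliptic operator, twisted by a line bundle of zero modes, on a closed manifold of one dimension less, which resolves the locus where a small perturbation of the potential is not invertible.
Examples show that this manifold cannot always be replaced by an embedded hypersurface, and that the unconditional statement is false over general $C^*$-algebras.
\end{abstract}

\section{Introduction}

Let $\D$ be a self-adjoint elliptic first-order differential operator on a manifold $M$ of dimension $m$. Let $\pS(\cdot)=\{\pS(x)\}_{x\in M}$ be a family of self-adjoint operators which is invertible away from a compact domain $K$ with boundary $N$.
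These data define classes in odd $K$-homology and odd $K$-theory. Under suitable analytic assumptions, and for large $\lambda$, their pairing is an index:
\begin{equation}\label{eq:pairing}
\Index\big(\D-i\lambda\pS(\cdot)\big)=\big\la[\pS(\cdot)],[\D]\big\ra .
\end{equation}
A \emph{Callias Theorem} moves this pairing down by one dimension.

Two situations are classical.
If the $\pS(x)$ are matrices and $\D$ is a Dirac operator, then \eqref{eq:pairing} is the index of the Dirac operator on $N$, twisted by the positive eigenbundle of the potential \cite{Cal78,Ang93,Bun95}.
If $M=\R$, then \eqref{eq:pairing} is a spectral flow, and there are two ways to read it off from finitely many points.
For a path of relatively compact perturbations, it is the relative index of the positive spectral projections at the endpoints \cite{Les05,Wah07}.
For an arbitrary path on a Hilbert space it is, after a small perturbation, the signed number of zero crossings \cite{RS95}.

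Van den Dungen \cite[Theorem 3.8]{vdD25} found a common generalisation of the matrix case and the endpoint formula. For unbounded potentials on a Hilbert module over a $C^*$-algebra $A$, he proved that
\begin{equation}\label{eq:vdD}
\Index\big(\D-i\lambda\pS(\cdot)\big)=\big\la\relind\big(P_+(\pS_N(\cdot)),P_+(\pT)\big),[\D_N]\big\ra\in K_0(A),
\end{equation}
where $\pS_N(\cdot)$ is the restriction of the potential to $N$ and $\pT$ is a fixed invertible operator.
On top of the assumptions behind \eqref{eq:pairing}, his theorem requires the following.
\begin{description}
\item[(C1)] Near $N$ one has $\D=-i\Gamma_N\partial_r+\D_N$, with $\Gamma_N$ a self-adjoint unitary anticommuting with the elliptic differential operator $\D_N$.
\item[(C2)] The difference $\pS(x)-\pT$ is relatively $\pT$-compact for every $x\in K$.
\end{description}
The sequel \cite{vdD24} extends \eqref{eq:vdD} to graded operators under hypotheses of the same kind, and we know of no more general version.
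Condition (C2) is a real restriction: it fails, for instance, for the Dirac operators of a family of metrics on a closed spin manifold.

In this paper we determine what remains of the Callias Theorem when (C1) and (C2) are both dropped. The answer has three parts.

First, (C1) is superfluous. To every $\D$ we attach an explicit elliptic pseudodifferential operator $\D_N$.
In place of (C2), we ask for a continuous family of projections $R(x)$, $x\in K$, whose distance from the positive spectral projection of $\pS(x)$ in the Calkin algebra is less than $1$. Theorem~\ref{thm:boundary} then gives
\[
\Index\big(\D-i\lambda\pS(\cdot)\big)=\big\la\relind\big(P_+(\pS_N(\cdot)),R_N(\cdot)\big),[\D_N]\big\ra .
\]
It also shows that such a family exists, after stabilisation, exactly when the class of the potential on the interior of $K$ comes from $N$.
In particular, \eqref{eq:vdD} holds whenever the distance to $P_+(\pT)$ is less than $1$, whereas (C2) forces this distance to be $0$. This covers arbitrary families of metrics.

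Second, for $A=\C$ no condition is needed, if one lets the potential choose the hypersurface. After a small perturbation of the potential,
\[
Z=\big\{(x,\ell)\;\big|\; x\in K,\ \ell\text{ a complex line in }\Ker\pS(x)\big\}
\]
is a closed manifold of dimension $m-1$, which we call the \emph{Fermi hypersurface}. It carries a tautological line bundle $L$ and an elliptic operator $\D_Z$, and Theorem~\ref{thm:Fermi} states that
\[
\Index\big(\D-i\lambda\pS(\cdot)\big)=\big\la[L],[\D_Z]\big\ra .
\]
For the spin Dirac operator the right-hand side is $\int_Z\hat A(Z)\,e^{c_1(L)}$. For $M=\R$ it is the number of zero crossings, counted with signs.

Third, these statements are optimal in the following sense (Theorem~\ref{thm:optimal}). Formula \eqref{eq:vdD} can fail if the distance reaches $1$ at a single point. In dimension $5$ there are Hilbert space potentials for which no embedded hypersurface gives a Callias formula. For general $A$, even hypersurfaces which are not embedded do not suffice.
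We keep the analytic assumptions of \cite{vdD25} which lead to \eqref{eq:pairing}, and we treat only ungraded $\D$ and $\pS(\cdot)$.

Several ideas below come from earlier work.
For $M=\R$ and $A=\C$, the endpoint formula was proved under a Fredholm pair condition by van den Dungen and Ronge \cite[Theorem 3.5]{DR21}; spectral flow and Fredholm pairs on Hilbert modules are treated in \cite{BCDR26}.
The families $R(\cdot)$ are a variant of spectral sections, and the criterion for their existence is the familiar one from \cite{MP97,LP03}.
The symbol of $\D_N$ is built from the symbol of the Calder\'on projection, whose role in boundary maps and cobordism invariance is well established \cite{BDT89,BLZ09,Fri23}.
Kottke \cite{Kot11} obtained a Callias formula beyond Dirac operators, for finite-rank potentials on asymptotically conic manifolds.
Cibotaru \cite{Cib09} showed that the odd Chern character of a family of self-adjoint Fredholm operators is dual to degeneracy loci (see also \cite{Hor26}). Our Lemma~\ref{lem:chern} is a version of this fact, proved by Porteous' method of passing to a projective bundle \cite{Por71}. A closely related construction underlies the stable splitting of the unitary groups \cite{Mil85}.
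The resulting index theorem on $Z$ appears to be new.

The paper is arranged as follows. Section~\ref{sec:background} fixes the setting and quotes the results that we use.
Section~\ref{sec:results} contains the definitions, the main theorems and their special cases.
Section~\ref{sec:hypersurface} deals with the operator $\D$ near a hypersurface, Section~\ref{sec:proofs} proves the two Callias Theorems, and Section~\ref{sec:examples} constructs the counterexamples.
One elliptic estimate is deferred to the Appendix.

\subsection{Notation}

We fix a $\sigma$-unital $C^*$-algebra $A$ and a countably generated Hilbert $A$-module $E$.
The adjointable and the compact operators are written $\mL_A(E)$ and $\mK_A(E)$. The quotient map onto the Calkin algebra is $q$, and $\|a\|_\ess:=\|q(a)\|$. The standard module is $\ell^2(A)$.
For invertible self-adjoint $\pT$, the positive spectral projection is $P_+(\pT)$.
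Principal symbols are normalised by $\sigma_\D(d\varphi)=i[\D,\varphi]$, so that $-i\partial_r$ has symbol $\tau$ at $\tau\,dr$.
Kasparov products of $K$-theory with $K$-homology are written $\la\cdot,\cdot\ra$, and external products are written $\times$.
Results of \cite{vdD25} are numbered as in its arXiv version.

\section{Background}\label{sec:background}

\subsection{Generalised Dirac--Schr\"odinger operators}

The following two assumptions are those of \cite[\S3.1]{vdD25}.

\begin{assA}
The manifold $M$ is connected and Riemannian, of dimension $m$. The operator $\D$ is an elliptic first-order differential operator on a hermitian bundle $\bF\to M$, and it is essentially self-adjoint. The operators $\pS(x)$, $x\in M$, are regular and self-adjoint on $E$, and:
\begin{description}
\item[(A1)] they share a domain $W$, which, with a graph norm, embeds compactly in $E$;
\item[(A2)] they depend norm-continuously on $x$ as elements of $\mL_A(W,E)$;
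\item[(A3)] off a compact set $K$ they are invertible, with uniformly bounded inverses.
\end{description}
\end{assA}

\begin{assB}
The family $\pS(\cdot)$ has a weak derivative, which at each $x$ is bounded from $W$ to $E\otimes T_x^*M$. For each $\mu>0$, the operator $[\D,\pS(\cdot)](\pS(\cdot)\pm i\mu)^{-1}$ is defined on a core for $\D$ and is bounded, in the sense of \cite[Assumption 7.1]{KL12}.
\end{assB}

Enlarging $K$, we take it to be a compact domain with interior $U$ and smooth boundary $N$. We write $\D_{\lambda\pS}$ for the closure of $\D-i\lambda\pS(\cdot)$ on $L^2(M,E\otimes\bF)$.

\begin{thm}[{\cite[Theorems 3.4 and 3.5]{vdD25}}]\label{thm:pairing}
Under (A) and (B) there is a $\lambda_0>0$ such that, for all $\lambda\ge\lambda_0$, the operator $\D_{\lambda\pS}$ is regular and Fredholm, and
$\Index\D_{\lambda\pS}=\la[\pS(\cdot)],[\D]\ra\in K_0(A)$.
\end{thm}

Whenever an index appears below, $\lambda\ge\lambda_0$ is understood.
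Assumption (B) enters only through Theorem~\ref{thm:pairing}. Our formulae therefore hold in any setting in which (A) and \eqref{eq:pairing} are available, such as that of the continuous potentials in \cite{vdD19}.

\begin{lem}[{\cite[Propositions A.4 and A.9]{vdD25}; cf.\ \cite{Les05}}]\label{lem:calculus}
Let $\pT$ be regular and self-adjoint, and let $\chi\in C([-\infty,\infty])$.
\begin{enumerate}
\item If $\pT_n$ are regular and self-adjoint with the same domain as $\pT$, and $\|(\pT_n-\pT)(\pT+i)^{-1}\|\to0$, then $\|\chi(\pT_n)-\chi(\pT)\|\to0$.
\item If $B$ is symmetric and relatively $\pT$-compact, then $\chi(\pT+B)-\chi(\pT)$ is compact.
\end{enumerate}
\end{lem}
The first statement is proved in \cite{vdD25} for $\chi(s)=s(1+s^2)^{-1/2}$, which generates $C([-\infty,\infty])$.

Choose $c>0$ such that $(-c,c)$ misses the spectrum of $\pS(x)$ for all $x\notin U$. Choose a continuous $\chi\colon\R\to[0,1]$ which is $0$ on $(-\infty,-c]$ and $1$ on $[c,\infty)$, and put
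\[
P(x):=\chi(\pS(x)).
\]
This family is norm-continuous. By (A1), $q(P(x))$ is a projection which does not depend on $\chi$. For $x\notin U$ we have $P(x)=P_+(\pS(x))$.
Hence $e^{2\pi iP}-1$ belongs to $C_0(U,\mK_A(E))$, and the unitary $e^{2\pi iP}$ defines classes
\[
[\pS]_U\in K_1(C_0(U,A)),\qquad [\pS]_K\in K_1(C(K,A)),\qquad [\pS(\cdot)]\in K_1(C_0(M,A)).
\]
The second and third are images of the first. The third is the class in Theorem~\ref{thm:pairing}, under the usual isomorphism $KK^1(\C,\cdot)\simeq K_1(\cdot)$.

Let $\beta\in K_1(C_0(\R))$ be the class of the scalar potential $\pS(r)=r$. Then
\begin{equation}\label{eq:normalisation}
\la\beta,[-i\partial_r]\ra=\Index(\partial_r+r)=1 .
\end{equation}
We write $\partial\colon K_0(C(N,A))\to K_1(C_0(U,A))$ for the exponential map of the extension
$0\to C_0(U,A)\to C(K,A)\to C(N,A)\to0$.
All exponential maps are normalised so that the class of a projection with self-adjoint lift $a$ is sent to $[e^{2\pi ia}]$.

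\subsection{The relative index}

Let $P,R$ be projections on a Hilbert module with $\|P-R\|_\ess<1$; one calls $(P,R)$ a \emph{Fredholm pair} \cite{ASS94}.
Since $P-PRP=P(P-R)^2P$, and likewise with $P$ and $R$ exchanged, the operator $R\colon\Ran P\to\Ran R$ is Fredholm. We set
\[
\relind(P,R):=\Index\big(R\colon\Ran P\to\Ran R\big).
\]
When $P-R$ is compact, this is the relative index used in \eqref{eq:vdD}.

\subsection{The cohomological index formula}

For $A=\C$ we write $K^1_c(M)=K_1(C_0(M))$. Cohomology has real coefficients unless stated otherwise, and the odd Chern character is normalised by $\int_\R\ch\beta=1$.

Let $T$ be a real vector bundle of rank $m$, with orientation sheaf $o_T$. Let $\sigma$ be a self-adjoint elliptic symbol on $T^*$, and let $\bF_+$ be its positive eigenbundle over the sphere bundle of $T^*$. Define
\[
\mI(T,\sigma):=\Td(T\otimes\C)\wedge\int_{\text{fibre}}\ch(\bF_+),
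\]
a cohomology class on the base with coefficients in $o_T$. This class is natural under pull-backs and bundle isomorphisms.
The Atiyah--Singer Theorem, in its form for Toeplitz operators \cite{AS68,BD82}, says that
\begin{equation}\label{eq:AS}
\la\xi,[\D]\ra=\kappa_m\int_M\ch(\xi)\wedge\mI(TM,\sigma_\D),\qquad\xi\in K^1_c(M),
\end{equation}
where the sign $\kappa_m$ depends only on $m$.
Compactness of $M$ is not needed, since the left-hand side is the index of an elliptic operator of order zero which is the identity off a compact set.

\section{Two Callias-type theorems}\label{sec:results}

\subsection{The hypersurface operator}

\begin{defn}\label{defn:framed}
A \emph{framed hypersurface} in $M$ consists of a closed manifold $Y$ of dimension $m-1$, a smooth map $f\colon Y\to M$, and a bundle isomorphism $\Phi\colon\R\oplus TY\to f^*TM$.
It is \emph{embedded} if $f$ is an embedding and $\Phi|_{TY}=df$.
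The boundary $N$ is always framed by its outward normal.
\end{defn}

Using $\Phi$, we pull the symbol of $\D$ back to a family of self-adjoint endomorphisms of $f^*\bF$,
\[
\sigma^\Phi(\tau,\xi)=\tau J+b(\xi),\qquad(\tau,\xi)\in\R\oplus T^*Y,
\]
which are invertible for $(\tau,\xi)\ne0$. The operator $\Gamma:=J|J|^{-1}$ grades $f^*\bF$. For $\xi\neq0$ put
\begin{equation}\label{eq:symbol}
G(\xi):=\frac1\pi\lim_{s\to\infty}\int_{-s}^{s}\big(\tau J+b(\xi)\big)^{-1}d\tau,\qquad
\sigma_Y(\xi):=\tfrac12\big(G(\xi)-\Gamma G(\xi)\Gamma\big).
\end{equation}
Lemma~\ref{lem:symbol} will show that $\sigma_Y$ is smooth, self-adjoint, invertible and homogeneous of degree zero.

\begin{defn}\label{defn:DY}
The \emph{hypersurface operator} $\D_Y$ is any self-adjoint classical pseudodifferential operator of order one on $f^*\bF$ which anticommutes with $\Gamma$ and has principal symbol $|\xi|\sigma_Y(\xi)$. If $m=1$, we set $\D_Y=0$.
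\end{defn}

The even class $[\D_Y]\in K^0(C(Y))$ depends only on the homotopy class of the symbol. For a vector bundle $V$ on $Y$, the number $\la[V],[\D_Y]\ra$ is the index of the $V$-twisted operator from $\Gamma=1$ to $\Gamma=-1$.

\begin{remark}\label{rem:product}
\begin{enumerate}
\item Under (C1) we have $(\tau\Gamma+b)^{-1}=(\tau\Gamma+b)(\tau^2+b^2)^{-1}$, so $\sigma_N=b|b|^{-1}$. Our class $[\D_N]$ is then the one in \eqref{eq:vdD}.
\item In general it is not enough to take the odd part of $b$. On $\R^2$ consider
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad b(\xi)=\xi\begin{pmatrix}0&y^*\\y&0\end{pmatrix},\qquad y=\begin{pmatrix}i&2\\0&i\end{pmatrix}.
\]
This symbol is elliptic, but $b-\Gamma b\Gamma$ is singular because $y-y^*$ is.
\end{enumerate}
\end{remark}

\subsection{The index on the boundary}

Let $\hat E:=E\oplus\ell^2(A)\oplus\ell^2(A)$. For an operator $P$ on $E$, write $\hat P:=P\oplus1\oplus0$.

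\begin{defn}
A \emph{reference family} for $\pS(\cdot)$ is a norm-continuous family of projections $\{R(x)\}_{x\in K}$ on $\hat E$ such that
\[
\|\hat P(x)-R(x)\|_\ess<1\qquad\text{for all }x\in K .
\]
\end{defn}

Restricting to $N$, we obtain a Fredholm pair $(\hat P_N,R_N)$ on $C(N,\hat E)$, in which $\hat P_N=P_+(\pS_N(\cdot))\oplus1\oplus0$. Its relative index lies in $K_0(C(N,A))$.

\begin{thm}[Callias Theorem on the boundary]\label{thm:boundary}
Assume (A) and (B).
\begin{enumerate}
\item For every reference family $R(\cdot)$ we have $[\pS]_U=\partial\relind(\hat P_N,R_N)$ and
\[
\Index\D_{\lambda\pS}=\big\la\relind(\hat P_N,R_N),[\D_N]\big\ra\in K_0(A).
\]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item a reference family exists;
\item $[\pS]_U=\partial\Sigma$ for some $\Sigma\in K_0(C(N,A))$;
\item $[\pS]_K=0$ in $K_1(C(K,A))$.
\end{enumerate}
\end{enumerate}
\end{thm}

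The class $[\pS]_K$ always restricts to zero on $N$. Thus every potential has a reference family if $K_1(C(K,A))\to K_1(C(N,A))$ is injective, for example if $K$ is a ball.
A reference family may retain information about the interior of $K$. When it can be chosen constant, the formula involves the boundary values of the potential only.

\begin{coro}\label{coro:constant}
Assume (A) and (B). Let $R$ be a projection on $E$ with $\|P(x)-R\|_\ess<1$ for all $x\in K$. Then
\[
\Index\D_{\lambda\pS}=\big\la\relind\big(P_+(\pS_N(\cdot)),R\big),[\D_N]\big\ra .
\]
\end{coro}
\begin{proof}
Apply Theorem~\ref{thm:boundary} to the constant family $\hat R$. The two added summands do not affect the relative index.
\end{proof}

\subsection{The index on the Fermi hypersurface}

In this subsection $A=\C$, so $E=\mH$ is a separable Hilbert space.
Consider a smooth map $\pS'\colon K\to\mL(W,\mH)$ whose values are self-adjoint on $W$, and invertible on $N$.
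Write $\mN_x:=\Ker\pS'(x)$. For a unit vector $v\in\mN_x$ let $\mN_v':=\mN_x\ominus\C v$, and define
\[
\gamma_v\colon T_xM\to\R v\oplus\mN_v',\qquad\gamma_v(\eta):=P_{\mN_x}\,(d_\eta\pS')\,v ,
\]
where $P_{\mN_x}$ is the orthogonal projection. The component along $v$ is real because $d_\eta\pS'$ is symmetric.

\begin{defn}
The family $\pS'$ is \emph{transversal} if all the maps $\gamma_v$ are surjective.
It is a \emph{transversal approximation} of $\pS(\cdot)$ if, in addition, each operator $(1-t)\pS(x)+t\pS'(x)$, for $t\in[0,1]$ and $x\in K$, is self-adjoint on $W$, and invertible when $x\in N$.
Its \emph{Fermi hypersurface} is
\[
Z:=\big\{(x,\ell)\in K\times\bP(W)\;\big|\;\ell\subset\mN_x\big\},
\]
with the map $f(x,\ell):=x$ and the line bundle $L_{(x,\ell)}:=\ell$.
\end{defn}

A potential which is smooth and transversal is, of course, a transversal approximation of itself.
We will see in Lemma~\ref{lem:Z} that $Z$ is a manifold, and that for a unit vector $v\in\ell$ there is an exact sequence
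\begin{equation}\label{eq:tangent}
0\to\Hom(\ell,\mN_v')\to T_{(x,\ell)}Z\xrightarrow{df}T_xM\xrightarrow{\gamma_v}\R v\oplus\mN_v'\to0 .
\end{equation}
Splitting it gives $T_xM\simeq\R v\oplus\mN_v'\oplus\Ker\gamma_v$ and $T_{(x,\ell)}Z\simeq\Hom(\ell,\mN_v')\oplus\Ker\gamma_v$.
Using the complex orientations, we thus match the orientations of $T_xM$ with those of $\R\oplus T_{(x,\ell)}Z$.
A framing of $f$ is called \emph{positive} if it induces this matching.
At a point where $\dim\mN_x=1$, this is the usual co-orientation by the direction in which the vanishing eigenvalue increases.

\begin{thm}[Callias Theorem on the Fermi hypersurface]\label{thm:Fermi}
Let $A=\C$, and assume (A) and (B).
\begin{enumerate}
\item There are transversal approximations of $\pS(\cdot)$ arbitrarily close to it in $C(K,\mL(W,\mH))$. If $m\le3$, they can be chosen so that $f$ is an embedding.
\item For each transversal approximation, $Z$ is a closed manifold of dimension $m-1$, and $f$ has a positive framing.
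\item For each transversal approximation and each positive framing,
\[
\Index\D_{\lambda\pS}=\big\la[L],[\D_Z]\big\ra .
\]
\end{enumerate}
\end{thm}

Note that $Z$, its framing and $L$ are chosen independently of $\D$.

\subsection{Special cases}

We first recover \eqref{eq:vdD}. Under (C2), Lemma~\ref{lem:calculus} shows that $P(x)-\chi(\pT)$ is compact. So is $\chi(\pT)-P_+(\pT)$, because $\pT$ has compact resolvents.
Corollary~\ref{coro:constant} therefore applies to $R=P_+(\pT)$, with all essential norms equal to zero. By Remark~\ref{rem:product}, under (C1) it reduces to \cite[Theorem 3.8]{vdD25}.

Next, let $X$ be a closed spin manifold with a metric $g$ and Dirac operator $D_g$, and let $\{g_x\}_{x\in M}$ be a smooth family of further metrics on $X$.
The identification of spinor bundles from \cite{BG92}, multiplied by the square root of the ratio of the volume forms, turns the Dirac operator of $g_x$ into a self-adjoint operator $\pS(x)$ on the $L^2$-spinors of $g$, with domain $H^1$.

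\begin{coro}\label{coro:metrics}
Suppose that this potential satisfies (A3) and (B). Then
\[
\Index\D_{\lambda\pS}=\big\la\relind\big(P_+(\pS_N(\cdot)),1_{[0,\infty)}(D_g)\big),[\D_N]\big\ra .
\]
\end{coro}
\begin{proof}
Let $\mathsf c(\zeta)$ be the symbol of $D_g$. The symbol of $\pS(x)$ is $\mathsf c(h_x\zeta)$, for a $g$-positive endomorphism $h_x$ of $T^*X$.
The essential norm of a pseudodifferential operator of order zero is the supremum of the norm of its principal symbol. Since $g(h_x\zeta,\zeta)>0$, we get
\[
\big\|P(x)-1_{[0,\infty)}(D_g)\big\|_\ess=\sup_{|\zeta|=1}\frac12\left|\frac{h_x\zeta}{|h_x\zeta|}-\zeta\right|<\frac1{\sqrt2}.
\]
Now use Corollary~\ref{coro:constant}.
\end{proof}
Here (C2) would force the principal symbol of $\pS(x)$, and hence $g_x$, to be constant on $K$.

We turn to Theorem~\ref{thm:Fermi}. Let $M$ be spin and of odd dimension. Of the two choices of spinor module, we take the one for which the unit normal acts on a hypersurface as the chirality operator.

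\begin{coro}\label{coro:spin}
In Theorem~\ref{thm:Fermi}, let $\D$ be the spin Dirac operator twisted by a bundle $V$. Then $Z$ is a spin manifold, and
\[
\Index\D_{\lambda\pS}=\int_Z\hat A(Z)\wedge\ch(f^*V)\wedge e^{c_1(L)} .
\]
\end{coro}
\begin{proof}
By polar decomposition we may take $\Phi$ to be isometric. It then induces a spin structure on $Z$, and $\sigma^\Phi$ is the symbol of the $f^*V$-twisted Dirac operator on $\R\times Z$.
By Remark~\ref{rem:product}, $[\D_Z]$ is the class of the $f^*V$-twisted Dirac operator on $Z$. Apply the Atiyah--Singer Theorem.
\end{proof}

For $\D=-i\partial_x$ on $\R$, transversality says that all kernels have dimension at most one and that eigenvalues cross zero with nonzero speed. The grading $\Gamma$ records the direction of each crossing, so Theorem~\ref{thm:Fermi} is the crossing formula for the spectral flow.
For the monopole $\pS(x)=\sum_jx_j\sigma_j$ on $\R^3$, with $\sigma_j$ the Pauli matrices, the potential is already transversal. Here $Z=\{0\}\times\C\bP^1$, the map $f$ is constant, and $L=\mathcal O(-1)$. The index is $-1$, as the classical formula on a large sphere confirms.

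\subsection{Optimality}

\begin{thm}\label{thm:optimal}
There are potentials with the following properties. Each satisfies (A) and (B) for every twisted spin Dirac operator $\D$ on the complete manifold indicated.
\begin{enumerate}
\item Let $m$ be odd, $M=\R^m$ and $A=\C$. There is a potential which equals a fixed invertible operator $\pT$ off $U$, and satisfies $\|P(x)-P_+(\pT)\|_\ess<1$ at all points but one, such that $\Index\D_{\lambda\pS}=\pm2$ for the untwisted operator $\D$. The right-hand side of \eqref{eq:vdD} is zero.
\item Let $M$ be a punctured $5$-torus and $A=\C$. There is a potential for which no \emph{embedded} framed hypersurface $Y$ and no class $\Sigma\in K_0(C(Y))$ satisfy
\begin{equation}\label{eq:nogo}
\Index\D_{\lambda\pS}=\la\Sigma,[\D_Y]\ra\quad\text{for all twisted spin Dirac operators }\D .
\end{equation}
\item Let $X=S^3/\Z_3$ be a lens space, $M=X\setminus\{\mathrm{pt}\}$ and $A=C(X)$. There is a potential for which \eqref{eq:nogo} fails for \emph{every} framed hypersurface $Y$ and every $\Sigma\in K_0(C(Y,A))$.
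\end{enumerate}
\end{thm}

\section{Elliptic operators near a hypersurface}\label{sec:hypersurface}

The purpose of this section is to dispense with (C1). We begin with the algebra behind \eqref{eq:symbol}.

\begin{lem}\label{lem:symbol}
The symbol $\sigma_Y$ is smooth, self-adjoint, invertible and homogeneous of degree zero.
If $J=\Gamma$, then $\tau\Gamma+b'(\xi)$ is invertible for all $\tau\in\R$, all $\xi\ne0$, and all $b'$ on the line segment from $b$ to $|\xi|G^{-1}$ or on the line segment from $|\xi|G^{-1}$ to $|\xi|\sigma_Y$.
\end{lem}
\begin{proof}
The matrix $a:=J^{-1}b(\xi)$ has no real eigenvalues. Let $\Theta$ be the involution which is $\pm1$ on the generalised eigenspaces of $a$ with $\pm\im z>0$. It is smooth in $\xi$ and homogeneous of degree zero.
Since $\int_{-s}^s(\tau+z)^{-1}d\tau\to\mp i\pi$ for $\pm\im z>0$, holomorphic functional calculus gives
\[
G=-i\Theta J^{-1}.
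\]
By \eqref{eq:symbol}, $G$ is self-adjoint.

For $t\in[0,1]$, replacing $\sigma^\Phi$ by $|J|^{-t/2}\sigma^\Phi|J|^{-t/2}$ leaves $\Gamma$ unchanged and replaces $\sigma_Y$ by $|J|^{t/2}\sigma_Y|J|^{t/2}$. So we may assume $J=\Gamma$. Then $G^{-1}=i\Gamma\Theta=-\Gamma G\Gamma$.
Write $G=G_0+G_1$, where $G_0$ commutes with $\Gamma$ and $G_1=\sigma_Y$ anticommutes with it. Then $G^{-1}=G_1-G_0$. The even and odd parts of $(G_1-G_0)(G_1+G_0)=1$ read
\[
G_1^2=1+G_0^2,\qquad[G_1,G_0]=0 .
\]
In particular $\sigma_Y$ is invertible.

For the last statement we may take $|\xi|=1$. On the first segment, $\Gamma b'=(1-t)a+it\Theta$ has no real eigenvalues. On the second, $b'=G_1-tG_0$ with $t\in[0,1]$, and
\[
(\tau\Gamma+G_1-tG_0)(\tau\Gamma+G_1+tG_0)=\tau^2+1+(1-t^2)G_0^2\ge1 .\qedhere
\]
\end{proof}

Let $Y\subset M$ be an embedded framed hypersurface. Choose a tubular neighbourhood, with normal coordinate $r$ such that $\partial_r=\Phi(1,0)$ along $Y$, and identify it with $\R\times Y$ by an increasing reparametrisation of $r$.
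For $\Sigma\in K_0(C(Y,A))$, let $\iota_!\Sigma\in K_1(C_0(M,A))$ be the extension by zero of $\beta\times\Sigma$. By homotopy invariance, this class does not change if the neighbourhood is shrunk or moved along the $r$-direction.

\begin{prop}\label{prop:hypersurface}
For every $\Sigma\in K_0(C(Y,A))$ we have $\la\iota_!\Sigma,[\D]\ra=\la\Sigma,[\D_Y]\ra$.
\end{prop}
\begin{proof}
We use the following principle on the cylinder $\R\times Y$. Let $t\mapsto D_t\in\mL(H^1,L^2)$ be a norm-continuous path of operators which are self-adjoint on $H^1$ and have bounded commutators with the functions in the algebraic tensor product $C_c^\infty(\R)\otimes C^\infty(Y)$.
By Rellich's Lemma each $D_t$ defines a class in $K^1(C_0(\R\times Y))$. By Lemma~\ref{lem:calculus}(1) the bounded transforms form an operator homotopy, so this class is constant.

\emph{Step 1: freezing the coefficients.}
Parallel transport in the $r$-direction, and multiplication by the square root of a density, identify $\D$ near $Y$ with a symmetric operator on a neighbourhood of $\{0\}\times Y$ in the product cylinder. Its symbol at $r=0$ is $\tau J+b(\xi)$.
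Let $B$ be a symmetric first-order differential operator on $Y$ with symbol $b$, and put $D_0:=-iJ\partial_r+B$.
Take a cut-off function $0\le\varphi(r)\le1$ which is $1$ near $r=0$. If its support is small enough, the operators
\[
D_t:=D_0+t\,\varphi(\D-D_0)\varphi,\qquad t\in[0,1],
\]
are elliptic. They are symmetric and agree with $D_0$ off a compact set, so they are self-adjoint on $H^1$. Thus $[D_1]=[D_0]$.
Now $D_1=\D$ near $r=0$, and the restriction of the class of an elliptic operator to an open set depends only on the operator on that set \cite[\S10.8]{HR00}. Hence
\[
\la\iota_!\Sigma,[\D]\ra=\la\beta\times\Sigma,[D_0]\ra .
\]

\emph{Step 2: normalising $J$.}
The path $|J|^{-t/2}D_0|J|^{-t/2}$ changes neither $[D_0]$ nor, by the proof of Lemma~\ref{lem:symbol}, the class $[\D_Y]$. So we may assume $D_0=-i\Gamma\partial_r+B$.

\emph{Step 3: reaching product form.}
If $m=1$, join $B$ linearly to $\D_Y=0$. Otherwise, let $B'$ be a symmetric pseudodifferential operator with principal symbol $|\xi|G^{-1}$, and let $B_t$ be the piecewise linear path from $B$ through $B'$ to $\D_Y$.
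By Lemmas~\ref{lem:symbol} and~\ref{lem:estimate}, each operator $-i\Gamma\partial_r+B_t$ is self-adjoint on $H^1$. Its commutators with the functions above are bounded, since $B_t$ has order one. Therefore
\[
[D_0]=[-i\Gamma\partial_r+\D_Y]=[-i\partial_r]\times[\D_Y].
\]
The second equality is the standard formula for the external product of an odd and an even cycle (\cite[Example 2.38]{BMS16}, as in \cite[Lemma 5.3]{vdD25}).
Since $\Sigma$ and $[\D_Y]$ are even, we conclude from \eqref{eq:normalisation} that
\[
\la\beta\times\Sigma,[D_0]\ra=\la\beta,[-i\partial_r]\ra\,\la\Sigma,[\D_Y]\ra=\la\Sigma,[\D_Y]\ra .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The boundary formula}

In this subsection $\mL$, $\mK$ and $\mQ$ denote the adjointable operators, the compact operators and the Calkin algebra of $\hat E$. Functions with values in these algebras are norm-continuous.
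By Kasparov's Stabilisation Theorem, $\hat E\simeq\ell^2(A)$, so we may use $\mK$ in place of $A$ in all $K$-groups.

\begin{lem}\label{lem:straighten}
For each reference family $R$ there is a projection $R'\in C(K,\mL)$ such that $\hat P-R'\in C(K,\mK)$ and $\relind(\hat P_N,R'_N)=\relind(\hat P_N,R_N)$.
\end{lem}
\begin{proof}
The projections $p_1:=q(\hat P)$ and $p_0:=q(R)$ in $C(K,\mQ)$ satisfy $\|p_1-p_0\|<1$, as $K$ is compact. Put $z:=p_1p_0+(1-p_1)(1-p_0)$. Then
\[
z-1=(2p_1-1)(p_0-p_1),\qquad zp_0=p_1p_0=p_1z .
\]
The first identity gives $\|z-1\|<1$, so $z$ lifts to some $w\in C(K,\mL)$ with $\|w-1\|<1$. The second shows that $|z|$ commutes with $p_0$.
The unitary $u:=w|w|^{-1}$ therefore satisfies $q(u)p_0=p_1q(u)$. So $R':=uRu^*$ differs from $\hat P$ by an element of $C(K,\mK)$.

Now restrict to $N$. Composing with the isomorphism $u^*\colon\Ran R'\to\Ran R$, we see that $\relind(\hat P,R')$ is the index of $Ru^*\colon\Ran\hat P\to\Ran R$. We have
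\[
q(Ru^*\hat P)=p_0|z|^{-1}z^*p_1=|z|^{-1}p_0p_1=q\big(R|w|^{-1}R\cdot R\hat P\big),
\]
and $R|w|^{-1}R$ is invertible on $\Ran R$. Hence this index equals $\relind(\hat P,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
(1) By Lemma~\ref{lem:straighten} we may assume that $\hat P-R\in C(K,\mK)$.
Let $\mB:=\{(a,a')\in\mL\oplus\mL\mid a-a'\in\mK\}$. The extension $0\to\mK\to\mB\to\mL\to0$, with $k\mapsto(k,0)$, is split by the diagonal. So in the commutative diagram of exponential maps
\[
\begin{array}{ccc}
K_0(C(N,\mK))&\xrightarrow{\ \partial\ }&K_1(C_0(U,\mK))\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
K_0(C(N,\mB))&\xrightarrow{\ \partial\ }&K_1(C_0(U,\mB))
\end{array}
\]
the vertical arrows are injective.
The left one sends $\Sigma:=\relind(\hat P_N,R_N)$ to $[(\hat P_N,R_N)]-[(R_N,R_N)]$. This is the usual passage between the Fredholm picture and the Cuntz picture of $KK(\C,\cdot)$ \cite[\S17.6]{Bla98}.
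The projection $(R_N,R_N)$ lifts to the projection $(R,R)$, so $\partial$ annihilates its class.
The projection $(\hat P_N,R_N)$ has the self-adjoint lift $(\hat P,R)$, so $\partial$ sends its class to $[(e^{2\pi i\hat P},1)]$. This is the image of $[\pS]_U$ under the right vertical arrow. Thus $[\pS]_U=\partial\Sigma$.

Consider the subextension given by a collar $(-\varepsilon,0]\times N\subset K$. It is the cone extension of $C(N,A)$, whose exponential map is $\Sigma\mapsto\beta\times\Sigma$.
By naturality, the image of $\partial\Sigma$ in $K_1(C_0(M,A))$ is $\iota_!\Sigma$. Hence $[\pS(\cdot)]=\iota_!\Sigma$, and the index formula follows from Theorem~\ref{thm:pairing} and Proposition~\ref{prop:hypersurface}.

(2) Part (1) shows that (a) implies (b), and (b) is equivalent to (c) by exactness.
Assume (c). Put $E':=E\oplus\ell^2(A)\simeq\ell^2(A)$, and let $\mL'$, $\mK'$, $\mQ'$ be the corresponding algebras.
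The exponential map of
\[
0\to C(K,\mK')\to C(K,\mL')\to C(K,\mQ')\to0
\]
sends the class of $p:=q(P\oplus0)$ to $[\pS]_K=0$. Hence $[p]=[q(e)]-[1_j]$ for some $j$ and some projection $e$ in a matrix algebra over $C(K,\mL')$.
It follows that, for suitable $k\ge1$ and $l,l'\geq0$, the projections $p\oplus1_{j+k}\oplus0_l$ and $q(e)\oplus1_k\oplus0_{l'}$ are homotopic.
They are then conjugate by a unitary in the identity component, and such a unitary lifts. So $p\oplus1_{j+k}\oplus0_l$ lifts to a projection.
Since $(E')^{j+k}\simeq\ell^2(A)$ and $\ell^2(A)\oplus(E')^l\simeq\ell^2(A)$, this lift is a projection $R\in C(K,\mL)$ with $q(R)=q(\hat P)$. This proves (a).
\end{proof}

\subsection{The Fermi hypersurface}

Now $A=\C$. Let $\pS'\colon K\to\mL(W,\mH)$ be smooth, with self-adjoint values, and invertible on $N$. We first describe $Z$ as the zero set of a section of a vector bundle of finite rank.

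Each $\pS'(x)$ is Fredholm, surjectivity is an open condition, and $K$ is compact. So there is a subspace $\mH_0\subset\mH$, of finite dimension $n\geq1$, such that
\begin{equation}\label{eq:H0}
\Ran\pS'(x)+\mH_0=\mH,\quad\text{or equivalently}\quad\mN_x\cap\mH_0^\perp=0,\qquad\text{for all }x\in K .
\end{equation}
For $(t,x)\in\R\times K$ put
\[
\mU_{t,x}:=\{w\in W\mid(\pS'(x)+it)w\in\mH_0\}.
\]
These are the kernels of a smooth family of surjective Fredholm operators $W\to\mH_0^\perp$ of index $n$, so they form a smooth vector bundle $\mU$ of rank $n$.
The bundle map $\phi:=\pS'+it\colon\mU\to\mH_0$ is invertible except where $t=0$ and $\mN_x\neq0$. As it is invertible at $t=1$, the bundle $\mU$ is trivial.

Let $\Omega:=\R\times U$, let $\pr\colon\bP(\mU)\to\Omega$ be the bundle of lines in $\mU$, and let $L$ be its tautological line bundle. Then
\[
s:=\phi|_L\quad\text{is a section of}\quad\Hom(L,\mH_0)=L^*\otimes\mH_0 ,
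\]
and its zero set is $\{0\}\times Z$. In particular $Z$ is compact.

\begin{lem}\label{lem:Z}
The family $\pS'$ is transversal if and only if $s$ is transverse to the zero section. In that case $Z$ is a closed manifold of dimension $m-1$, the sequence \eqref{eq:tangent} is exact, and $f$ has a positive framing.
\end{lem}
\begin{proof}
Fix $(x,\ell)\in Z$ and a unit vector $v\in\ell$, and evaluate homomorphisms on $v$.
Along a curve in $\bP(\mU)$ through this point, with velocity $(\tau,\eta)$ in the base, the derivative of $s$ is
\[
i\tau v+(d_\eta\pS')v+\pS'(x)\dot v\in\mH_0 .
\]
On vertical vectors this is the complex linear map $\mU_{0,x}/\ell\to\mH_0$ induced by $\pS'(x)$. Its kernel is $\mN_x/\ell\simeq\mN_v'$. Its cokernel is $\mH_0/(\mH_0\cap\Ran\pS'(x))$, which $P_{\mN_x}$ identifies with $\mN_x$, by \eqref{eq:H0}.
The Snake Lemma gives an exact sequence
\[
0\to\mN_v'\to\Ker ds\to\R\oplus T_xM\xrightarrow{(\tau,\eta)\mapsto i\tau v+\gamma_v(\eta)}\mN_x\to\Coker ds\to0 .
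\]
Since $\mN_x=\R iv\oplus(\R v\oplus\mN_v')$, the map $ds$ is onto if and only if $\gamma_v$ is onto. In that case we obtain \eqref{eq:tangent}, and $\dim Z=(m+1)+2(n-1)-2n=m-1$.

Let $T_{\mathrm{vert}}$ be the vertical tangent bundle of $\bP(\mU)$. Over $Z$, the derivative of $s$ gives
\begin{equation}\label{eq:stable}
(L^*\otimes\mH_0)\oplus TZ\simeq\R\oplus f^*TM\oplus T_{\mathrm{vert}} .
\end{equation}
With the complex orientations of $L^*\otimes\mH_0$ and $T_{\mathrm{vert}}$, this matches orientations of $TZ$ and $f^*TM$ in a continuous way.
By the exact sequence above, this matching differs from the one defined after \eqref{eq:tangent} by a fixed sign, which comes from interchanging the lines $\R v$ and $\R iv$. So the latter matching is continuous too.

The Euler sequence gives $T_{\mathrm{vert}}\oplus\C\simeq L^*\otimes\mU\simeq L^*\otimes\mH_0$. Adding $\C$ to both sides of \eqref{eq:stable}, we find that $\R\oplus TZ$ and $f^*TM$ have the same class in $KO(Z)$.
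Stably isomorphic real bundles whose rank exceeds the dimension of the base are isomorphic \cite[Chapter 9]{Hus94}. So a framing exists.
On each component of $Z$ where it is not positive, we compose it with the reflection of the summand $\R$.
\end{proof}

\begin{lem}\label{lem:generic}
Statement (1) of Theorem~\ref{thm:Fermi} holds.
\end{lem}
\begin{proof}
By the Kato--Rellich Theorem and compactness of $K$, every family of symmetric operators close enough to $\pS(\cdot)$ in $C(K,\mL(W,\mH))$ is self-adjoint on $W$ and invertible on $N$. The same then holds along the line segment to $\pS(\cdot)$.
With a fine partition of unity we obtain a smooth family $\pS''(x)=\sum_j\varphi_j(x)\pS(x_j)$ as close to $\pS(\cdot)$ as we like. Choose $\mH_0$ for $\pS''$.

For $B\in\Herm(\mH_0)$, extended by zero to $\mH$, consider $\pS''+B$. Neither \eqref{eq:H0} nor the bundle $\mU$ depends on $B$.
Let $\mN:=\Ker(\pS''(x)+B)$. The projection onto $\mH_0$ is injective on $\mN$, so the compression map
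\begin{equation}\label{eq:compression}
\Herm(\mH_0)\to\Herm(\mN),\qquad B'\mapsto P_\mN B'P_\mN ,
\end{equation}
is onto. Thus $(x,B)\mapsto\pS''(x)+B$ is transversal as a family on $U\times\Herm(\mH_0)$.
By the computation in Lemma~\ref{lem:Z}, the corresponding section over $\bP(\mU)\times\Herm(\mH_0)$ is transverse to the zero section. By Sard's Theorem, $\pS''+B$ is then transversal for almost every small $B$.

Near a point $(x,B)$ with $\dim\mN=d$, the Schur complement with respect to $\mN\oplus\mN^\perp$ is a smooth map to $\Herm(\mN)$ which vanishes exactly where the kernel has dimension $d$. By \eqref{eq:compression} it is a submersion at that point.
So this locus has codimension $d^2$. If $m\le3$ and $d\ge2$, its projection to $\Herm(\mH_0)$ has measure zero.
For almost every small $B$, all kernels then have dimension at most one. In that case $f$ is injective, and it is an immersion by \eqref{eq:tangent}.
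\end{proof}

\begin{lem}\label{lem:chern}
Let $\pS'$ be a transversal approximation of $\pS(\cdot)$, and identify $f^*o_{TM}$ with $o_{TZ}$ by a positive framing. Then
\[
\int_M\ch[\pS(\cdot)]\wedge\omega=\int_Ze^{c_1(L)}\wedge f^*\omega\qquad\text{for all }\omega\in H^*(M;o_{TM}).
\]
\end{lem}
\begin{proof}
Call a sign \emph{universal} if it depends only on conventions, and not on $M$, $m$ or the potential.
The line segment from $\pS$ to $\pS'$ shows that $[\pS]_U=[\pS']_U$.
By the formula for the product of two odd cycles, $\beta\times[\pS']_U\in K^0_c(\Omega)$ is, up to a universal sign, the index class of the Fredholm family $\pS'(x)+it$ (cf.\ \cite{AS69}). This index class is $[\mU,\mH_0,\phi]$.

The trivialisation $\phi$ extends $\mU$ to a bundle $\mU^+$ over the one-point compactification $\Omega^+=S^1\wedge(K/N)$, and the index class is $[\mU^+]-n$.
Write $c_j:=c_j(\mU^+)\in H^{2j}_c(\Omega)$ for $j\ge1$. As $\Omega^+$ is a suspension, all products of these classes vanish. Newton's identities therefore give
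\begin{equation}\label{eq:newton}
\ch\big([\mU^+]-n\big)=\sum_{k\ge0}\frac{(-1)^k}{k!}\,c_{k+1}.
\end{equation}
On $\bP(\mU^+)$ let $h:=c_1(L^*)$. The total Segre class $\sum_{j\ge0}\pr_!(h^{n-1+j})$ is the inverse of $1+\sum_jc_j$, which is $1-\sum_jc_j$. So $\pr_!(h^{n+k})=-c_{k+1}$.

The section $s$ extends to $\bP(\mU^+)$ without new zeros. Its localised Euler class $e(s)\in H_c^{2n}(\bP(\mU))$, which is Poincar\'e dual to $Z$, thus maps to $c_n(L^*\otimes\mH_0)=h^n$.
It follows that $\pr_!(e(s)h^k)=-c_{k+1}$, and \eqref{eq:newton} becomes
\[
\ch\big([\mU^+]-n\big)=-\pr_!\big(e(s)\wedge e^{-h}\big)=-\pr_!\big(e(s)\wedge e^{c_1(L)}\big).
\]
Multiply by $\omega$ and integrate over $\Omega=\R\times U$. The left-hand side gives $\int_M\ch[\pS(\cdot)]\wedge\omega$, up to a universal sign. The right-hand side gives $\int_Ze^{c_1(L)}\wedge f^*\omega$, up to a universal sign, by the comparison of orientations following \eqref{eq:stable}.
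For $M=\R$, $\pS(r)=r$ and $\omega=1$, both of these integrals equal $1$. So the overall sign is $+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fermi}]
Statements (1) and (2) are Lemmas~\ref{lem:generic} and~\ref{lem:Z}. For (3), let $\Phi$ be a positive framing.
Let $\D'$ be a symmetric translation-invariant first-order operator on $\R\times Z$ with symbol $\sigma^\Phi$. It is elliptic and essentially self-adjoint, and its hypersurface operator on $\{0\}\times Z$ is $\D_Z$.
By naturality, $\mI(T(\R\times Z),\sigma^\Phi)$ is the pull-back of $f^*\mI(TM,\sigma_\D)$ to $\R\times Z$. Therefore
\begin{align*}
\Index\D_{\lambda\pS}
&=\kappa_m\int_M\ch[\pS(\cdot)]\wedge\mI(TM,\sigma_\D)&&\text{by Theorem~\ref{thm:pairing} and \eqref{eq:AS}}\\
&=\kappa_m\int_Ze^{c_1(L)}\wedge f^*\mI(TM,\sigma_\D)&&\text{by Lemma~\ref{lem:chern}}\\
&=\kappa_m\int_{\R\times Z}\ch\big(\beta\times[L]\big)\wedge\mI\big(T(\R\times Z),\sigma^\Phi\big)&&\text{since }\textstyle\int_\R\ch\beta=1\\
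&=\big\la\beta\times[L],[\D']\big\ra&&\text{by \eqref{eq:AS}}\\
&=\big\la[L],[\D_Z]\big\ra&&\text{by Proposition~\ref{prop:hypersurface}.}\qedhere
\end{align*}
\end{proof}

\section{Counterexamples}\label{sec:examples}

All three examples come from one construction. Let $A$ be unital. Let $e\colon M\times S^1\to M_n(A)$ be a smooth family of projections which equals a constant $e_0$ off a compact set.
Put $D_{S^1}:=-i\partial_\theta+\frac12$, an invertible operator on $L^2(\R/2\pi\Z)$. On $E:=L^2(S^1)\otimes A^n$ define
\[
\pS_e(x):=e_xD_{S^1}e_x-(1-e_x)D_{S^1}(1-e_x),\qquad e_x:=e(x,\cdot).
\]

\begin{lem}\label{lem:realise}
The potential $\pS_e(\cdot)$ satisfies (A1)--(A3), and it satisfies (B) for every $\D$. Its class is
\[
[\pS_e(\cdot)]=2\,\big([e]-[e_0]\big)\otimes_{C(S^1)}[D_{S^1}].
\]
Every element of $2K_1(C_0(M,A))$ arises in this way.
\end{lem}
\begin{proof}
The operator $e_xD_{S^1}e_x+(1-e_x)D_{S^1}(1-e_x)$ is a bounded symmetric perturbation of $D_{S^1}$, and it commutes with the symmetry $2e_x-1$. Their product is $\pS_e(x)$.
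So $\pS_e(x)$ is regular and self-adjoint on $W=H^1(S^1)\otimes A^n$, and $W$ embeds compactly in $E$.
The family is smooth in $\mL_A(W,E)$. Off a compact set it equals the invertible operator $(2e_0-1)D_{S^1}$. This gives (A1)--(A3) and (B).

The group $K_1(C_0(M,A))$ injects into $K_1(C(M^+,A))$, where $M^+$ is the one-point compactification. There the class of $\pS_e$ is $\big([e]-[1-e]\big)\otimes_{C(S^1)}[D_{S^1}]$, by the usual description of the Kasparov product with a projection.
Constant projections have zero product with $[D_{S^1}]$, since $D_{S^1}$ is invertible. This proves the formula.
Finally, every class in $K_0(C_0(M\times S^1,A))$ has the form $[e]-[e_0]$, and by Bott periodicity the product with $[D_{S^1}]$ maps this group onto $K_1(C_0(M,A))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(1) Let $K$ be the unit ball. Choose a smooth map $\nu\colon\R^m\times S^1\to S^{m+1}$ of degree one which equals the north pole $\nu_0$ outside a small ball in $U\times S^1$, and which takes the value $-\nu_0$ exactly once.
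Let $\epsilon_1,\dots,\epsilon_{m+2}$ be anticommuting self-adjoint unitary matrices acting irreducibly, and put $e:=\frac12(1+\sum_j\nu_j\epsilon_j)$.
Then $[e]-[e_0]$ is the Bott element of that small ball. By Lemma~\ref{lem:realise}, $[\pS_e(\cdot)]$ is twice a generator of $K^1_c(\R^m)$, so the index is $\pm2$.

Off $U$ the potential equals $\pT:=(2e_0-1)D_{S^1}$, so the relative index in \eqref{eq:vdD} vanishes.
Modulo compact operators, $P(x)$ is a pseudodifferential operator on $S^1$, with symbol $e_x$ on positive covectors and $1-e_x$ on negative ones. Hence
\[
\|P(x)-P_+(\pT)\|_\ess=\sup_\theta\tfrac12|\nu(x,\theta)-\nu_0| ,
\]
which is less than $1$ except at one point $x$.

(2) Let $\theta_1,\dots,\theta_5$ be coordinates of period one on the torus. There is a class in $K^1(T^5)$ with Chern character $d\theta_1+d\theta_2\wedge d\theta_3\wedge d\theta_4$. Since $K^1(\mathrm{pt})=0$, it comes from some $\xi\in K^1_c(M)$. Choose the potential with $[\pS(\cdot)]=2\xi$.

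Suppose that \eqref{eq:nogo} holds with $Y$ embedded. By Proposition~\ref{prop:hypersurface} and \eqref{eq:AS}, we then have $\int_M\ch(2\xi-\iota_!\Sigma)\wedge\ch(V)=0$ for all bundles $V$; here $\hat A(M)=1$.
The classes $\ch(V)$ span $H^{\mathrm{ev}}(M)$, so Poincar\'e duality gives $2\ch\xi=\ch(\iota_!\Sigma)$.
The right-hand side is represented by a form $\rho(r)\,dr\wedge\alpha$ supported in a tubular neighbourhood of $Y$. So its components of degrees $1$ and $3$ have product zero. For $2\ch\xi$ this product is nonzero, even in $H^4(T^5)$, and we have a contradiction.

(3) Write $D_V$ for the spin Dirac operator twisted by $V$. By Poincar\'e duality in $K$-theory \cite{CS84}, the Thom class $\Delta\in K^1(X\times X)$ of the diagonal satisfies
\[
\la\Delta,[D_V]\ra=\pm[V]\in K^0(X)=K_0(A)
\]
for all bundles $V$ on $X$, with a sign independent of $V$. Here the pairing is taken over the first factor.
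Let $\Delta_0\in K^1(X)$ be the restriction of $\Delta$ to $\{\mathrm{pt}\}\times X$. Then $\Delta-1\times\Delta_0$ comes from a class $\xi\in K_1(C_0(M,A))$.
The term $1\times\Delta_0$ pairs to zero with $[D_V]$, because $\la1,[D_V]\ra\in K_1(\C)=0$. Also, the class $[D_V]$ does not depend on the metric and is compatible with restriction to $M$.
For a potential with $[\pS(\cdot)]=2\xi$ and $\D=D_V$, we thus obtain $\Index\D_{\lambda\pS}=\pm2[V]$.

Let $\Lambda$ be a line bundle whose Chern class generates $H^2(X;\Z)=\Z_3$. Since $2c_1(\Lambda)\ne0$, the indices for $V=\Lambda$ and $V=\C$ are different.
On the other hand, any framed hypersurface $Y$ in $M$ is a closed orientable surface, so $H^2(Y;\Z)$ has no torsion and $f^*\Lambda$ is trivial.
The two operators therefore have isomorphic symbols $\sigma^\Phi$, and hence the same class $[\D_Y]$. So \eqref{eq:nogo} cannot hold for both.
\end{proof}

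\appendix
\section{Appendix}

The operators in Step 3 of Proposition~\ref{prop:hypersurface} are not pseudodifferential on the cylinder, so we determine their domain directly, using a symmetriser.

\begin{lem}\label{lem:estimate}
Let $Y$ be a closed manifold and $\Gamma$ a self-adjoint unitary endomorphism of a hermitian bundle over $Y$. Let $B$ be a symmetric classical pseudodifferential operator of order one on this bundle, with principal symbol $b$.
Suppose that $\tau\Gamma+b(\xi)$ is invertible for all $\tau\in\R$ and $\xi\ne0$. Then $-i\Gamma\partial_r+B$ is self-adjoint on $H^1(\R\times Y)$.
\end{lem}
\begin{proof}
Fix a unit covector $\xi$. The matrix $a:=\Gamma b(\xi)$ has no real eigenvalues. Choose a basis in which $a$ is triangular with very small off-diagonal entries.
Consider the hermitian form which is diagonal in this basis, its entries being the signs of the imaginary parts of the eigenvalues. The self-adjoint matrix $k$ representing this form satisfies $\frac1{2i}(ka-a^*k)>0$.
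This condition is open in $\xi$ and convex in $k$. A partition of unity therefore yields a smooth self-adjoint symbol $k(\xi)$, homogeneous of degree one, which satisfies it for all $\xi\ne0$.

Let $Q$ be a symmetric operator with principal symbol $k$. For smooth $u$ and real $\tau$, G\r{a}rding's inequality gives
\[
\im\big\la Qu\,\big|\,(\tau+\Gamma B)u\big\ra=\big\la u\,\big|\,\tfrac1{2i}(Q\Gamma B-B\Gamma Q)u\big\ra\ge c\|u\|_{H^1}^2-C\|u\|^2 ,
\]
with constants $c,C>0$ independent of $\tau$. The left-hand side is at most a constant times $\|u\|_{H^1}\|(\tau\Gamma+B)u\|$.
Since also $|\tau|\,\|u\|\le\|(\tau\Gamma+B)u\|+\|Bu\|$, we obtain, uniformly in $\tau$,
\[
\|u\|_{H^1}+|\tau|\,\|u\|\le C'\big(\|(\tau\Gamma+B)u\|+\|u\|\big).
\]
The operator $B$ is elliptic, so each $\tau\Gamma+B$ is self-adjoint on $H^1(Y)$. After a Fourier transform in $r$, the direct integral of these operators is a self-adjoint extension of $-i\Gamma\partial_r+B$. By the last estimate, its domain is $H^1(\R\times Y)$.
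\end{proof}

\end{document}
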